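\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newenvironment{pf}{\noindent{\bf Proof:}}{$\hfill\Box$\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bT}{\overline{\mathcal{T}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{\bf Unbounded denominators for vector-valued modular forms of every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a vector-valued modular form on the moduli space $\cM_{g,n}$, with linearly
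independent components, belonging to a representation $\rho$ of the mapping class group.
Expand $F$ at one maximally degenerate curve. We prove that $\rho$ has finite image if, and
only if, the expansions are algebraic over the ring of series with bounded denominators. If
suitable powers of the components themselves have bounded denominators, then these powers are
modular forms on a congruence subgroup. This is an analogue of Mason's unbounded denominators
conjecture for every $(g,n)$. The corresponding statement for a single component, the analogue
of the conjecture of Atkin and Swinnerton-Dyer, is shown to hold exactly when $g\le 1$.
\end{abstract}

\noindent
MSC 11F99, 14H10, 57K20

\section{Introduction}
The structure theory of Marks and Mason \cite{MM} was developed with an arithmetic problem in
view: to recognize from its Fourier coefficients whether a vector-valued modular form is
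classical. For $SL(2,\Z)$, Atkin and Swinnerton-Dyer \cite{ASD} and Mason \cite{M} predicted
that bounded denominators force the congruence property, and Calegari, Dimitrov and Tang
\cite{CDT} proved this. But $SL(2,\Z)$ is only the mapping class group of genus one. Conformal
field theory leads to modular forms in every genus (see, for example, \cite{CC}), and there
the monodromy is often infinite even when every Dehn twist has finite order. So two questions
arise: which arithmetic condition makes the monodromy finite, and which makes it congruence?
This paper answers both, for all genera and any number of marked points. We begin with the
definitions needed to state the results.

\bigskip
Let $\Sigma$ be a closed oriented surface of genus $g$ with $n$ marked points, and assume that
$d=3g-3+n\ge 1$. Let $\Gamma$ be its pure mapping class group, $\cT$ its Teichm\"uller space,
and $\cM\subset\bM$ the stacks over $\Z$ of smooth and of stable curves of type $(g,n)$. Thus
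$\cM(\C)=[\cT/\Gamma]$. Let $\lambda$ be the Hodge line bundle. A \emph{curve on $\Sigma$}
means an essential simple closed curve missing the marked points, and $T_\alpha$ is the Dehn
twist about $\alpha$.

\medskip
A representation $\rho:\Gamma\to GL(V)$ of finite dimension $r$ determines a flat algebraic
vector bundle $\cE$ on $\cM_\C$ with regular singularities \cite{D1}. A \emph{vector-valued
modular form of weight $k\in\Z$} is an algebraic section $F$ of $\cE\otimes\lambda^k$.
Equivalently, it is a holomorphic, $\Gamma$-equivariant, $V$-valued section of $\lambda^k$ on
$\cT$ of moderate growth at the boundary. Poles at the boundary are allowed. The
\emph{components} of $F$ are the sections $\langle v,F\rangle$, $v\in V^*$. They form a
$\Gamma$-module $W$, which we call a \emph{space of components}. Replacing $V$ by the span of
the values of $F$, we always assume that $W\cong V^*$. In the language of \cite{MM}, $F$ is
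\emph{essential}.

\medskip
The cusps are the pants decompositions $P$ of $\Sigma$. Pinching the $d$ curves of $P$ gives a
union $C_P$ of three-pointed projective lines, defined over $\Z$. Its universal deformation has
base $\Z[[q]]=\Z[[q_\alpha:\alpha\in P]]$, where $q_\alpha=0$ is the locus on which the node
$\alpha$ persists. (See \cite{IN}, \cite{Ic} for explicit constructions.) Put
\begin{eqnarray*}
R_P=\Z[[q]][q_\alpha^{-1}:\alpha\in P],\qquad A_P=R_P\otimes_\Z\C,\qquad K_P=\mathrm{Frac}\,A_P .
\end{eqnarray*}
These rings do not depend on the choice of the $q_\alpha$. Trivialize $\lambda$ over $\Z[[q]]$.
Then every component has an expansion at $P$, which lies in the domain
\begin{eqnarray*}
\cN_P=\C[[q]][q_\alpha^{c},\ \log q_\alpha:\alpha\in P,\ c\in\C]\ \supset\ A_P .
\end{eqnarray*}
A component has \emph{bounded denominators at $P$} if its expansion lies in $A_P$. For
$(g,n)=(1,1)$ this is the usual notion. Our basic result is

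\medskip
\noindent
{\bf Theorem 1} \ Fix any cusp $P$. The following are equivalent.\\
(a) $\rho$ has finite image.\\
(b) Every component of $F$ is integral over $A_P$.\\
(c) Every component of $F$ is algebraic over $K_P$.

\bigskip
The field $K_P$ is very large: it contains every power series with integer coefficients,
convergent or not. Nothing is assumed about $\rho$. In particular, neither $\rho$ nor the
matrices $\rho(T_\alpha)$ need be semisimple.

\medskip
The next Theorem describes what bounded denominators mean for a single component. A cusp $P$
determines a handlebody with boundary $\Sigma$ in which the curves of $P$ bound discs. Call a
curve on $\Sigma$ a \emph{meridian} if it bounds a disc in this handlebody, and write
$P'\sim P$ if the pants decomposition $P'$ consists of meridians.

\medskip
\noindent
{\bf Theorem 2} \ Suppose that a component $f$ has bounded denominators at $P$. Then $f$ has
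bounded denominators at every $P'\sim P$, and $f$ is fixed by the twist about every meridian.

\bigskip
To define congruence subgroups, let $L$ be the first integral homology group of the unit
tangent bundle of $\Sigma$ with its marked points removed. Set
\begin{eqnarray*}
\Gamma(M)=\ker\big(\Gamma\to \mathrm{Aut}(L/ML)\big).
\end{eqnarray*}
For $(g,n)=(1,1)$ this is the principal congruence subgroup. For $n=0$ it consists of the
mapping classes that act trivially on $H_1(\Sigma,\Z/M\Z)$ and fix every root of order
$\gcd(M,2g-2)$ of the canonical bundle.

\medskip
\noindent
{\bf Theorem 3} \ Suppose that $W$ has a basis $f_1,\ldots,f_r$ such that, for some $N\ge1$,
each $f_j^N$ has bounded denominators at $P$. Then there is an $M$ such that every $f_j^N$ is
invariant under $\Gamma(M)$. Thus $\Gamma(M)$ acts on $W$ by diagonal matrices of order
dividing $N$.

\bigskip
The hypothesis is a coordinate-free version of Mason's. It holds if, for some choice of the
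$q_\alpha$, all components lie in $A_P[q_\alpha^{1/N}:\alpha\in P]$: take the $f_j$ to be joint
eigenvectors of the $T_\alpha$, $\alpha\in P$. The powers in the conclusion cannot be omitted.
For example, in genus $2$ the tenth root of Igusa's form $\chi_{10}$ is moved by the twist
about a separating curve, and this twist lies in every $\Gamma(M)$.

\medskip
For $SL(2,\Z)$ it is enough that one component has bounded denominators. Our last result
determines the types $(g,n)$ for which this remains so.

\medskip
\noindent
{\bf Theorem 4} \ Consider components $f$ that have finite $\Gamma$-orbit and bounded
denominators at $P$.\\
(a) If $g\le1$, every such $f$ is invariant under some $\Gamma(M)$.\\
(b) If $g\ge2$, there is such an $f$ for which no positive power of $f$ is invariant under any
$\Gamma(M)$.

\bigskip
The proofs proceed along the one-dimensional strata of the boundary of $\bM$, in the spirit of
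Grothendieck's principle that the tower of moduli spaces is governed by its lowest levels.
Along a stratum of type $(0,4)$, a rationality theorem of P\'olya applies to every coefficient
of the expansion in the normal directions. This removes the monodromy, and it also carries
bounded denominators from one end of the stratum to the others. Along a stratum of type $(1,1)$
we use \cite{CDT}. A lemma on ideals stable under differentiation, modelled on the $d$-ideals
of \cite{MM}, reduces algebraic expansions to bounded ones. Finally, Hodge theory allows us to
pass from the strata to the whole of $\Gamma$.

\medskip
Two things are not proved here. The forms constructed for Theorem 4(b) live on nonabelian level
structures, and we do not know whether every $f$ as in Theorem 4 does so. Also, Theorem 1 says
nothing about expansions with arbitrary coefficients in $\Z[1/N]$. That question belongs with
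the Grothendieck--Katz conjecture.

\medskip
The closest earlier work is \cite{CDT}, which we use and do not reprove. Rationality criteria
for integral power series were applied to coverings of the three-pointed line by Ihara
\cite{Ih}; see \cite{BC} for a general theory. The congruence property in higher genus for
modular categories on which the Torelli group acts trivially is discussed in \cite{CNW}.

\section{Preliminaries}
We use the notation of Section 1, and refer to \cite{FM} for standard facts about mapping class
groups. The sum of two spaces of components of equal weight is a space of components. So is the
span $W^i$ of all products of $i$ elements of $W$, which has weight $ik$.

\medskip
For $\alpha\in P$, the twist $T_\alpha$ acts on $\cN_P$ by continuation around $q_\alpha=0$.
A component is fixed by all of these twists exactly when its expansion lies in
$\C[[q]][q_\alpha^{-1}:\alpha\in P]$. Write $\partial_\alpha=\partial/\partial q_\alpha$, and
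$\partial^m$ for a monomial in the $\partial_\alpha$. Call an ideal a \emph{$\partial$-ideal}
if it is stable under every $\partial_\alpha$.

\begin{lemma}\label{ideal} The only nonzero $\partial$-ideal of $A_P$ is $A_P$.
\end{lemma}
\begin{pf} First let $I$ be a nonzero $\partial$-ideal of $R_P\otimes\Q$, and put
$I_0=I\cap\Z[[q]]$. Then $I_0$ is a nonzero $\partial$-ideal and $\Z[[q]]/I_0$ has no
$\Z$-torsion. Let $p$ be a prime. Every maximal ideal of $\Z_p[[q]][1/p]$ comes from a point of
the open unit polydisc over a finite extension of $\Q_p$, and a nonzero series has a derivative
that does not vanish at a given point. So $I_0\Z_p[[q]]$ contains a power of $p$. On the other
hand $\Z_p[[q]]/I_0\Z_p[[q]]$ is flat over $\Z[[q]]/I_0$, so it has no $p$-torsion. It is
therefore zero, and $I_0\not\subseteq(p,q)$. Every maximal ideal of $\Z[[q]]$ has the form
$(p,q)$. Hence $1\in I$.

Now let $I$ be a nonzero $\partial$-ideal of $A_P$. Choose a nonzero element
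$\sum_{i=1}^m a_i\otimes c_i$ of $I$, with $a_i\in R_P\otimes\Q$ and $m$ as small as possible.
With the $c_i$ fixed, the first coefficients $a_1$ of such elements of $I$, together with $0$,
form a nonzero $\partial$-ideal. So we may take $a_1=1$. Applying $\partial_\alpha$ and using
the minimality of $m$, we see that all $a_i$ are constant. Thus $I$ contains a nonzero scalar.
\end{pf}

\begin{lemma}\label{minpoly} Suppose that every element of $W$ is algebraic over $K_P$. Then
the following hold.\\
(a) Each $T_\alpha$, $\alpha\in P$, has finite order on $W$.\\
(b) Each $f\in W$ satisfies an equation $f^e+s_1f^{e-1}+\cdots+s_e=0$ in which $s_i\in W^i$
has bounded denominators at $P$.
\end{lemma}
\begin{pf} $T_\alpha$ fixes $K_P$ pointwise, so its orbits in $W$ are finite. This proves (a).

For (b) we begin with a remark valid for any space of components, with basis $f_1,\ldots,f_r$.
The form $F$ and its derivatives generate a flat subbundle of $\cE$, and this is all of $\cE$
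because $F$ is essential. Pulling back to $A_P$, we find that
\begin{eqnarray}\label{fg}
\sum_m A_P\,(\partial^mf_1,\ldots,\partial^mf_r)\quad
\mbox{is finitely generated, of rank at most $r$.}
\end{eqnarray}

The $\partial_\alpha$ extend uniquely to an algebraic closure of $K_P$ containing $W$, and
their field of constants there is $\C$. Let $y$ be a conjugate of $f$ over $K_P$. A
differential operator with coefficients in $K_P$ that kills $W$ also kills $y$. By (\ref{fg}),
the vectors $(\partial^mf_1,\ldots,\partial^mf_r,\partial^my)$ therefore span a space of
dimension at most $r$. By the Wronskian criterion, $y$ is a $\C$-linear combination of the
$f_j$. So all conjugates of $f$ lie in $W$, and the coefficients $s_i$ of its minimal
polynomial lie in $W^i\cap K_P$.

Let $J\subseteq K_P$ be the $A_P$-module spanned by $s_i$ and its derivatives. It is finitely
generated, by (\ref{fg}) applied to $W^i$. Hence $\{a\in A_P : aJ\subseteq A_P\}$ is a nonzero
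$\partial$-ideal, and Lemma \ref{ideal} gives $s_i\in A_P$.
\end{pf}

\begin{lemma}\label{descent} Suppose that $f\in W$ has bounded denominators at $P$. Then there
is a space of components $W'$ such that $f$ is a $\C$-linear combination of elements of $W'$
whose expansions lie in $R_P$. If the $T_\alpha$, $\alpha\in P$, have finite order on $W$, we
may take them to have finite order on $W'$.
\end{lemma}
\begin{pf} Let $\sigma$ be an automorphism of $\C$. Since $\cM$ and $\lambda$ are defined over
$\Z$, conjugation by $\sigma$ gives a flat bundle $\cE^\sigma$ with regular singularities and a
vector-valued modular form $F^\sigma$. Write $f=\langle v,F\rangle$. The twists in $P$ fix $f$,
hence $v$, so $v$ is a horizontal section of $\cE^*$ that is meromorphic at the cusp. Its
conjugate is a formal meromorphic horizontal section of $(\cE^\sigma)^*$, which converges
because the singularities are regular. So the series $f^\sigma$, obtained by applying $\sigma$
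to the coefficients, is the expansion of a component of $F^\sigma$. The twists in $P$ have
finite order exactly when $\cE$ has a basis of formal meromorphic horizontal sections after
roots of the $q_\alpha$ are adjoined. This property is also preserved by $\sigma$.

Write $f=\sum_{i=1}^m c_ia_i$ with $a_i\in R_P$ and with $c_i\in\C$ linearly independent over
$\Q$. The vectors $(\sigma c_1,\ldots,\sigma c_m)$ span $\C^m$. So each $a_i$ is a linear
combination of finitely many $f^\sigma$, and we take $W'$ to be the sum of the corresponding
spaces of components.
\end{pf}

\medskip
Let $\alpha\in P$. If we cut $\Sigma$ along the other $d-1$ curves of $P$, the component $S$
containing $\alpha$ is a four-holed sphere or a one-holed torus. (A hole may be a marked
point.) We call $S$ a \emph{piece} of $P$. Let $\Gamma_S$ be generated by the twists about the
curves in $S$ and its boundary. We need the following facts.

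\medskip
\noindent
(i) If $P'\sim P$, one can pass from $P$ to $P'$ by steps each of which changes one curve inside
a spherical piece (Luo \cite{L}; with marked points, \cite[Theorem 9.2]{Ha}). Conversely, such
a step does not change the handlebody. Every meridian belongs to some $P'\sim P$.

\medskip
\noindent
(ii) Every pants decomposition is a $\Gamma$-translate of some $P'\sim P$. Indeed, any two pants
decompositions are joined by steps inside spherical and toral pieces \cite{HLS}, and a step
inside a toral piece is induced by an element of $\Gamma$.

\medskip
\noindent
(iii) The quotient of $\cT$ by the twists $T_\beta$, $\beta\in P\setminus\{\alpha\}$, is the
complement of a normal crossing divisor in a connected complex manifold which is \'etale over
$\bM(\C)$ \cite{HK}. The smallest stratum of this manifold is the Teichm\"uller space of $S$,
that is, the upper half-plane $\fH$. Let $W_0\subseteq W$ be the subspace fixed by these
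$T_\beta$. It is stable under $\Gamma_S$. Its elements are meromorphic on the manifold, so they
are determined by their formal expansions along $\fH$.

\medskip
The stratum $\fH$ covers the interior of $Y=\bM_{0,4}$ or $Y=\bM_{1,1}$. Attaching the remaining
three-pointed lines gives an unramified morphism $Y\to\bM$ over $\Z$. By the formal neighborhood
of an open part of $Y$ we mean the formal completion of $\bM$ along this morphism.

\begin{lemma}\label{sphere} Let $S$ be a spherical piece of $P$, and suppose that $f\in W$ has
expansion in $R_P$. Then $f$ is fixed by $\Gamma_S$. If $P'$ is obtained from $P$ by changing
the curve inside $S$, the expansion of $f$ at $P'$ lies in $R_{P'}$.
\end{lemma}
\begin{pf} Identify $Y$ with $\mathbb{P}^1_\Z$, with coordinate $z$ and boundary
$\{0,1,\infty\}$, in such a way that $P$ lies over $0$ and $P'$ lies over $0$ or $1$. Let
$\widehat U$ be the formal neighborhood of $U=Y\setminus\{\infty\}$. It is affine, and its line
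bundles are trivial because those of $\mathbb{A}^1_\Z$ are. Choose a generator of $\lambda$ on
$\widehat U$, and equations $t=(t_\beta)$ for the $d-1$ branches of the boundary that contain
$U$. Two more branches of the boundary meet $U$, transversally at $0$ and at $1$. They are
disjoint, so by the Chinese remainder theorem we may lift $z$ to $\widehat U$ so that they have
equations $z=0$ and $z=1$. Then
\begin{eqnarray*}
\mathcal{O}(\widehat U)=\Z[z][[t]],
\end{eqnarray*}
and $(z,t)$ and $(1-z,t)$ are admissible choices of the parameters $q$ at the cusps over $0$ and
$1$ respectively.

Since $f\in W_0$, it has an expansion along $\fH$,
\begin{eqnarray}\label{texp}
f=\sum_m h_m t^m,
\end{eqnarray}
where each $h_m$ is holomorphic on $\fH$, the universal cover of $\C\setminus\{0,1\}$. By
hypothesis, the branch of $h_m$ at the cusp $P$ is a Laurent series in $\Z((z))$. Therefore, for
large $a$, $z^ah_m$ is a power series with integer coefficients which continues holomorphically
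to $\C\setminus[1,\infty)$.

P\'olya's theorem \cite{Po} says that a power series with integer coefficients is rational if it
continues to a simply connected domain of conformal radius greater than $1$ at the origin. Our
domain has conformal radius $4$. So $h_m$ is a rational function of $z$. Being holomorphic on
$\fH$, it has poles only at $0,1,\infty$. Hence
\begin{eqnarray}\label{hrat}
h_m\in\Z[z,z^{-1},(1-z)^{-1}].
\end{eqnarray}

The group $\Gamma_S$ fixes $z$, $t$ and the generator of $\lambda$, because they are pulled back
from $\widehat U$. By (\ref{texp}) and (\ref{hrat}) it fixes $f$. In particular $f$ is fixed by
all twists in $P'$, so its expansion at $P'$ has poles of finite order. That expansion is
obtained from (\ref{texp}) by expanding the $h_m$ in powers of $z$ or of $1-z$. By (\ref{hrat})
its coefficients are integers.
\end{pf}

\medskip
For toral pieces we use the following theorem of Calegari, Dimitrov and Tang
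\cite[\S7.3]{CDT}. (One reduces to even weight and no pole at the cusp on multiplying by powers
of $(\sum_{j\in\Z} q^{j^2})^2$ and of $\Delta$.)

\begin{thm}\label{cdt} Let $h$ be a component of a vector-valued modular form of integral weight
for $SL(2,\Z)$, and assume that the translation $\tau\mapsto\tau+1$ acts with finite order. If
the $q$-expansion of $h$ lies in $\Z((q))$, then $h$ is invariant under a congruence subgroup.
\end{thm}

\begin{lemma}\label{torus} Suppose that the twists in $P$ have finite order on $W$, and that
$f\in W$ has bounded denominators at $P$. Let $S$ be a toral piece of some $P'\sim P$. Then $f$
is fixed by the inverse image of a congruence subgroup under $\Gamma_S\to SL(2,\Z)$.
\end{lemma}
\begin{pf} By Lemma \ref{descent} we may assume that the expansion of $f$ lies in $R_P$. By
Lemma \ref{sphere} and (i), its expansion at $P'$ then lies in $R_{P'}$. Let $\alpha$ be the
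curve of $P'$ inside $S$. It is nonseparating, and so is some curve of $P$. The two twists are
conjugate, so $T_\alpha$ has finite order on $W$. Form $W_0$ with respect to $P'$ and $\alpha$.

Let $\widehat Y$ be the formal neighborhood of $\cM_{1,1}\subset Y$. The stack $\cM_{1,1,\Q}$ is
smooth, and its coherent sheaves have no higher cohomology. So there is a retraction
$\widehat Y_\Q\to\cM_{1,1,\Q}$. For the same reason, $\lambda$ and the ideals of the $d-1$
branches of the boundary are isomorphic on $\widehat Y_\Q$ to the pullbacks of their
restrictions to $\cM_{1,1,\Q}$. These restrictions are powers of the Hodge bundle of
$\cM_{1,1}$. Fix such a retraction and such isomorphisms.

The formal expansion of $w\in W_0$ along $\fH$ now splits into terms $h_m(w)$, indexed as in
(\ref{texp}). Each $h_m(w)$ is a holomorphic function on $\fH$, and $w\mapsto h_m(w)$ is
$\Gamma_S$-equivariant for the action of $SL(2,\Z)$ in some weight $k_m$.

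The map $h_m$ is an algebraic differential operator, defined over $\Q$, on an infinitesimal
neighborhood of $\cM_{1,1}$ of finite order. So it preserves moderate growth, and $h_m(W_0)$ is
a space of components for $SL(2,\Z)$ on which the translation has finite order. Moreover the
infinitesimal neighborhood is of finite type over $\Z$, so a nonzero integer multiple $b_mh_m$
is defined over $\Z$. This operator carries expansions in $R_{P'}$ to expansions over the base
$\Z((q))$ of the Tate curve. Thus $b_mh_m(f)\in\Z((q))$, and $h_m(f)$ is invariant under a
congruence subgroup by Theorem \ref{cdt}.

The maps $h_m$ are jointly injective on $W_0$ by (iii). Since $W_0$ has finite dimension,
finitely many of them are already jointly injective. The Lemma follows.
\end{pf}

\section{Proof of Theorems 1 and 2}
Theorem 2 is now immediate. By Lemma \ref{descent} we may assume that the expansion of $f$ lies
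in $R_P$. By Lemma \ref{sphere} and (i), its expansion at any $P'\sim P$ lies in $R_{P'}$. So
$f$ is fixed by the twists in every such $P'$, and these include all twists about meridians.
$\hfill\Box$

\bigskip
For Theorem 1 we must pass from the pieces to the whole surface. We isolate this step, which
does not involve modular forms.

\begin{thm}\label{local} If $\rho(\Gamma_S)$ is finite for every piece $S$ of every pants
decomposition, then $\rho(\Gamma)$ is finite.
\end{thm}

We use two results from Hodge theory. Let $X$ be a smooth complex projective variety and
$Z\subseteq X$ a connected closed algebraic subset with smooth irreducible components $Z_j$.

\medskip
\noindent
(H1) If a semisimple complex representation of $\pi_1(X)$ has finite image on every
$\pi_1(Z_j)$, then it has finite image on $\pi_1(Z)$. This goes back to Lasell and Ramachandran
\cite{LR} and Eyssidieux \cite{E}. It is contained in \cite[Theorem A]{DY}.

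\medskip
\noindent
(H2) A class in $H^1(X,\Q)$ that vanishes on every $Z_j$ vanishes on $Z$
\cite[Proposition 8.2.7]{D2}. The use of this fact for nilpotent representations follows
Katzarkov \cite{K}.

\begin{lemma}\label{stab} Suppose that $d\ge2$, and that the stabilizer $\Gamma_\alpha$ of every
curve $\alpha$ on $\Sigma$ has finite image under $\rho$. Then $\rho(\Gamma)$ is finite.
\end{lemma}
\begin{pf} By Selberg's lemma there is a subgroup $\Gamma'$ of finite index such that
$G=\rho(\Gamma')$ is torsion-free. Put $\Gamma''=\Gamma'\cap\ker\rho$. Then
$\Gamma'\cap\Gamma_\alpha\subseteq\Gamma''$ for every $\alpha$.

Let $\bT$ be the augmented Teichm\"uller space. The quotient $X_0=\bT/\Gamma'$ is a normal
projective variety, namely the normalization of the coarse space of $\bM_\C$ in $\cT/\Gamma'$
\cite{HV}. The stabilizer of a point of $\bT$ is either finite or has a subgroup of finite index
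that fixes a curve. Its intersection with $\Gamma'$ therefore lies in $\Gamma''$. Hence
\begin{eqnarray}\label{cover}
\bT/\Gamma''\longrightarrow X_0
\end{eqnarray}
is an unramified Galois covering with group $G$.

Let $\bT_\alpha$ be the closed subset of $\bT$ on which $\alpha$ is pinched. It is connected,
and $\bT_\alpha$ meets $\bT_\beta$ when $\alpha$ and $\beta$ are disjoint. The complex of curves
is connected because $d\ge2$. So the boundary $D$ of $X_0$ has connected inverse image under
(\ref{cover}). Also, each irreducible component of $D$ is the image of one of the projective
varieties $D_\alpha=\bT_\alpha/(\Gamma'\cap\Gamma_\alpha)$, and $D_\alpha\to X_0$ lifts to
$\bT/\Gamma''$.

Choose a projective resolution $X\to X_0$ such that the inverse image $Z$ of $D$ has smooth
components $Z_j$, and pull back (\ref{cover}). The fibres of the resolution are connected, so
$Z$ has connected inverse image in the covering. This says that
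\begin{eqnarray}\label{onto}
\pi_1(Z)\longrightarrow\pi_1(X)\longrightarrow G\quad\mbox{is surjective.}
\end{eqnarray}
Each $Z_j$ is dominated by a smooth projective variety whose map to $X_0$ factors through some
$D_\alpha$. The fundamental group of that variety maps trivially to $G$, and its image in
$\pi_1(Z_j)$ has finite index. So $\pi_1(Z_j)$ has finite, hence trivial, image in $G$.

By (H1) and (\ref{onto}), $G$ acts through a finite group on the semisimplification of $V$.
Replacing $\Gamma'$ by a subgroup of finite index and repeating the construction, we may assume
that $G$ is unipotent. If $G\ne1$ then, being finitely generated, torsion-free and nilpotent, it
maps onto $\Z$. This gives a class in $H^1(X,\Q)$ that vanishes on each $Z_j$ but, by
(\ref{onto}), not on $Z$. That contradicts (H2). So $G=1$.
\end{pf}

\medskip
We prove Theorem \ref{local} by induction on $d$. If $d=1$ the surface is itself a piece, and
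there is nothing to prove. Let $d\ge2$. Every twist lies in some $\Gamma_S$, so it has finite
order on $V$.

Fix a curve $\alpha$, and let $\Sigma'$ be a component of $\Sigma$ cut along $\alpha$. The pure
mapping class group $\Gamma_{\Sigma'}$ of $\Sigma'$ relative to its boundary acts on $V$. The
boundary twists are central in it, and act with order dividing some $N$. Let $V_\chi$ be one of
their joint eigenspaces. They act trivially on $V_\chi^{\otimes N}$, which is thus a module for
the pure mapping class group of the surface obtained by collapsing the boundary circles of
$\Sigma'$ to marked points. That group is trivial if $\Sigma'$ is a pair of pants. Otherwise the
pieces of the new surface come from pieces of $\Sigma$, and induction applies. In both cases
$\Gamma_{\Sigma'}$ has finite image on each $V_\chi^{\otimes N}$, hence on each $V_\chi$, hence
on $V$.

The images in $\Gamma$ of the one or two groups $\Gamma_{\Sigma'}$ commute with each other, and
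they generate a subgroup of finite index in $\Gamma_\alpha$. So $\rho(\Gamma_\alpha)$ is finite,
and Lemma \ref{stab} completes the proof of Theorem \ref{local}. $\hfill\Box$

\bigskip
We can now prove Theorem 1. Assume (a), and let $f\in W$. The coefficients of the polynomial
$\prod(x-f')$, where $f'$ runs over the orbit of $f$, are $\Gamma$-invariant components. So they
are algebraic sections of powers of $\lambda$ on $\cM_\C$. By flat base change,
\begin{eqnarray*}
H^0(\cM_\C,\lambda^j)=H^0(\cM,\lambda^j)\otimes\C .
\end{eqnarray*}
Pulling back along $\mathrm{Spec}\,R_P\to\cM$ shows that the coefficients lie in $A_P$. This
proves (b), and (b) clearly implies (c).

\medskip
Assume (c). Let $f\in W$, and let $s_1,\ldots,s_e$ be as in Lemma \ref{minpoly}. The twists in
$P$ have finite order on $W$, hence on each $W^i$. Let $S$ be a piece of some $P'\sim P$. If $S$
is spherical, all curves in $S$ are meridians, and $\Gamma_S$ fixes the $s_i$ by Theorem 2. If
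$S$ is toral, a subgroup of finite index in $\Gamma_S$ fixes them by Lemma \ref{torus}. In
either case a subgroup of finite index in $\Gamma_S$ permutes the holomorphic solutions on $\cT$
of
\begin{eqnarray*}
x^e+s_1x^{e-1}+\cdots+s_e=0,
\end{eqnarray*}
of which there are at most $e$. So every $f\in W$ has finite $\Gamma_S$-orbit, and
$\rho(\Gamma_S)$ is finite. By (ii) the same holds for every piece of every pants decomposition.
Theorem \ref{local} now gives (a). $\hfill\Box$

\section{Proof of Theorems 3 and 4}
Let $H$ be the first integral homology group of the closed surface $\Sigma$, and let $L_0$ be
the kernel of the projection $L\to H$. The intersection form on $H$ pulls back to $L$. An
oriented curve $c$ lifts by its tangent vectors to a class $\vec c\in L$, and with a suitable
convention for signs \cite{T},
\begin{eqnarray}\label{transv}
T_c(x)=x+(x\cdot c)\,\vec c,\qquad x\in L.
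\end{eqnarray}
In particular $\Gamma$ acts trivially on $L_0$. Let $\Gamma(\infty)$ be the kernel of the action
on $L$. Let $\cK$ be generated by the twists about separating curves. Let $\cC$ be generated by
the commutators $[T_a,T_b]$, where $a$ and $b$ lie in a common spherical piece of some pants
decomposition. Both are normal subgroups of $\Gamma$.

\begin{lemma}\label{group} The following hold.\\
(a) The image of $\cK$ in $\Gamma/\cC$ is central.\\
(b) $\Gamma(\infty)=\cK\cC$. If $g\le1$ then $\Gamma(\infty)=\cK$.
\end{lemma}
\begin{pf} Both parts use the Birman exact sequence. The kernel of the map that forgets the last
marked point consists of the pushes of that point along loops. The push along a simple loop is
$T_{c_1}T_{c_2}^{-1}$, where $c_1$ and $c_2$ bound a thin annulus around the loop.

\medskip
(a) Let $\gamma$ be a separating curve. We claim that $\Gamma$ is generated by twists about
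curves that meet $\gamma$ in at most two points. With no marked points, Lickorish's generators
can be placed in this way. When a marked point is added we need only adjoin pushes along simple
loops that generate the fundamental group. By van Kampen's theorem these loops can be chosen to
meet $\gamma$ at most twice. This proves the claim. If such a curve $c$ cannot be moved off
$\gamma$, then $c$ and $\gamma$ fill a spherical piece. So $[T_c,T_\gamma]\in\cC$ in all cases.

\medskip
(b) Curves in a planar subsurface have algebraic intersection number $0$, and separating curves
vanish in $H$. So $\cK\cC\subseteq\Gamma(\infty)$ by (\ref{transv}). We prove the reverse
inclusions by induction on $n$. For $(g,n)=(0,3)$ or $(1,1)$ the group $\Gamma(\infty)$ is
trivial. For $(g,n)=(2,0)$ the whole Torelli group is $\cK$ \cite{Pw}.

Let $g\ge3$ and $n=0$. Johnson's homomorphism $\tau$ maps the Torelli group onto $\Lambda^3H/H$,
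with kernel $\cK$ \cite{J1}, \cite{J2}. The contraction
\begin{eqnarray*}
\kappa(x\wedge y\wedge z)=(x\cdot y)z+(y\cdot z)x+(z\cdot x)y
\end{eqnarray*}
is multiplication by $g-1$ on $H\subseteq\Lambda^3H$. An element $\varphi$ of the Torelli group
acts on $L$ by changing winding numbers, and the change is given by $2\kappa(\tau(\varphi))$
modulo $2g-2$ \cite{J1}, \cite{T}. So if $\varphi\in\Gamma(\infty)$, then $\tau(\varphi)$ is
represented by an element of $\ker\kappa$.

If $a$ and $b$ meet twice and fill a four-holed sphere, then
$\tau([T_a,T_b])=\pm x\wedge y\wedge z$, where $x,y,z$ are the classes of three of its boundary
curves \cite{C}. Thus $\tau(\cC)$ contains $x\wedge y\wedge z$ whenever $x,y,z$ is a basis of a
primitive isotropic sublattice. These elements span $\ker\kappa$. To see this, take a symplectic
basis $a_i,b_i$. Then $\ker\kappa$ is spanned by the products of three basis vectors with
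distinct indices, together with the elements $(a_i\wedge b_i-a_j\wedge b_j)\wedge x$, where $x$
is a basis vector with index different from $i$ and $j$. Modulo products of the first kind, the
latter element equals $(a_i+a_j)\wedge(b_i-b_j)\wedge x$, which has the required form. Hence
$\varphi\in\cK\cC$.

For the inductive step, note that forgetting the last point carries $\Gamma(\infty)$ into the
corresponding group for $n-1$ points. The generators of that group supplied by induction lift to
generators of the same kind. So it suffices to show that a push belonging to $\Gamma(\infty)$
lies in $\cK$. By (\ref{transv}), the push along a loop $\delta$ acts on $L$ by
$x\mapsto x\pm(x\cdot\delta)\ell$. Here $\ell$ is a small circle around the last point, framed
by a constant vector field. If $g\ge1$ then $\ell$ has infinite order. Indeed, for $n\ge2$ its
image in the homology of the punctured surface is nonzero, and for $n=1$, $g\ge2$ it is
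$\pm(2g-2)$ times the class of the fibre. So for every $g$ the loop $\delta$ vanishes in $H$.

It follows that $\delta$ is a product of conjugates of simple separating loops. For the loops
around marked points are separating, and the fundamental group of the closed surface has $2g$
simple generators any two of which cross exactly once. The commutator of two of these is the
boundary of a one-holed torus. Since a push along a simple separating loop lies in $\cK$, the
proof is complete.
\end{pf}

\begin{lemma}\label{cong} Suppose that a component $u$ has finite $\Gamma$-orbit, has bounded
denominators at $P$, and is fixed by $\Gamma(\infty)$. Then $u$ is fixed by some $\Gamma(M)$.
\end{lemma}
\begin{pf} If $g=0$ then $\Gamma(\infty)=\Gamma$, so assume that $g\ge1$. A splitting
$L=H\oplus L_0$ gives an embedding
\begin{eqnarray*}
\overline\Gamma=\Gamma/\Gamma(\infty)\ \subseteq\ E\rtimes Sp(H),\qquad E=\Hom(H,L_0).
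\end{eqnarray*}
When $g=1$ we choose the splitting as follows. By (ii), some $P'\sim P$ has a toral piece $S$.
Let $a,b$ be curves in $S$ that meet once, and identify $H$ with the span of $\vec a$ and
$\vec b$. By (\ref{transv}), $\Gamma_S$ then maps onto the subgroup $Sp(H)=SL(2,\Z)$.

Let $B\subseteq\overline\Gamma$ be the stabilizer of $u$. It has finite index. Since $E$ is a
finitely generated abelian group, there is an $M_1$ with $\overline\Gamma\cap M_1E\subseteq B$.
The group $\overline\Gamma_1=\overline\Gamma\cap(M_1E\rtimes Sp(H))$ has finite index in
$\overline\Gamma$, and $B$ contains the kernel of $\overline\Gamma_1\to Sp(H)$. So
$B\cap\overline\Gamma_1$ is the full inverse image in $\overline\Gamma_1$ of its image
$B_1\subseteq Sp(H)$, and $B_1$ has finite index.

The group $B_1$ contains the principal congruence subgroup of some level $M_2$. For $g\ge2$ this
is the congruence subgroup property of $Sp(2g,\Z)$ \cite{BMS}. For $g=1$ it follows from Lemma
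\ref{torus}, applied to the span of the orbit of $u$. The image of $\Gamma(M_1M_2)$ lies in
$\overline\Gamma_1$ and projects into $B_1$. It is therefore contained in $B$.
\end{pf}

\medskip
We prove Theorem 3. The $f_j$ are integral over $A_P$, so $\rho$ has finite image by Theorem 1.
Put $u_j=f_j^N\in W^N$. By Theorem 2 the twist about any meridian fixes each $u_j$. It therefore
acts on the basis $f_1,\ldots,f_r$ by a diagonal matrix whose entries are $N$th roots of unity.

It follows that $\Gamma_S$ acts on $W$ through an abelian group whenever $S$ is a spherical
piece of some $P'\sim P$. By (ii) this is true for every spherical piece, so $\cC$ acts
trivially. By Lemma \ref{group}(a), the twist about a separating curve then acts centrally. By
(ii) again it is conjugate to the twist about a meridian, so the two act in the same way. Hence
$\cK$ fixes each $u_j$, and by Lemma \ref{group}(b) so does $\Gamma(\infty)$. Lemma \ref{cong}
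now provides a group $\Gamma(M)$ that fixes all the $u_j$. $\hfill\Box$

\bigskip
It remains to prove Theorem 4. If $g\le1$, every separating curve bounds a disc in the closed
surface, so it is a meridian. By Theorem 2, $f$ is fixed by $\cK$, which equals $\Gamma(\infty)$
by Lemma \ref{group}(b). Part (a) follows from Lemma \ref{cong}.

\medskip
Now let $g\ge2$. It is enough to treat $n=0$, and to find a separating curve $\gamma$ and a form
$f$ as in the Theorem whose set of zeros is not stable under $T_\gamma$. Indeed, twists about
separating curves lie in every $\Gamma(M)$. For $n>0$ we then pull back $f$ by the forgetful
morphism, which is defined over $\Z$ and takes cusps to cusps.

Let $\Theta$ be a one-holed torus. The handlebody of $P$ is obtained from $\Theta\times[0,1]$ by
attaching a handlebody of genus $g-2$ along a disc in $\Theta\times\{1\}$. Its fundamental group
is free. Choose a homomorphism from this group to the symmetric group $\mathfrak S_3$ that sends
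two standard generators of $\pi_1(\Theta)$ to distinct transpositions. Let
$\phi:\pi_1(\Sigma)\to\mathfrak S_3$ be the induced map, and let $\Lambda\subseteq\Gamma$ be the
stabilizer of its conjugacy class. This subgroup has finite index.

The curve $\gamma=\partial\Theta\times\{1/2\}$ separates $\Sigma$. The map $\phi$ is surjective
on each side of $\gamma$, and $\phi(\gamma)$ is a $3$-cycle. Now $\phi\circ T_\gamma^2$ agrees
with $\phi$ on one side, and on the other side it differs from $\phi$ by conjugation by a
$3$-cycle. As $\mathfrak S_3$ has trivial center, $T_\gamma^2\notin\Lambda$.

The kernel of the action of $\Gamma$ on $\cT$ is central of order at most $2$. So for a general
$x\in\cT$, the points $x$ and $T_\gamma x$ have different images in $\cT/\Lambda$. The bundle
$\lambda$ is ample on the quasi-projective variety $\cT/\Gamma$, and hence on its finite cover
$\cT/\Lambda$. There is therefore an algebraic section $f$ of some $\lambda^k$ on $\cT/\Lambda$
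with
\begin{eqnarray*}
f(x)=0,\qquad f(T_\gamma x)\ne0 .
\end{eqnarray*}
Its finitely many translates span a space of components.

We must show that $f$ has bounded denominators at $P$. Let $\mathcal H$ be the stack of smooth
curves of genus $g$ equipped with an \'etale $\mathfrak S_3$-torsor. It is of finite type over
$\Z$, and $[\cT/\Lambda]$ is a connected component of $\mathcal H_\C$. Extending $f$ by zero to
the other components, we get
\begin{eqnarray}\label{hurwitz}
f\in H^0(\mathcal H_\C,\lambda^k)=H^0(\mathcal H,\lambda^k)\otimes\C .
\end{eqnarray}
The fundamental group of the handlebody is that of the dual graph of $C_P$. So $\phi$ defines a
covering of this graph, and with it an \'etale $\mathfrak S_3$-torsor on $C_P$ over $\Z$. This
torsor extends uniquely to the universal deformation over $\Z[[q]]$. We obtain a morphism
$\mathrm{Spec}\,R_P\to\mathcal H$, and the expansion of $f$ at $P$ is the pullback of $f$ along
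it. By (\ref{hurwitz}) this expansion lies in $R_P\otimes\C=A_P$. The proof of Theorem 4 is
complete. $\hfill\Box$

\end{document}
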